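\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\so}{{\mathcal S}}
\newcommand{\st}{{\mathcal S}_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Tangents along a long secant of a semiarc:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csajb\'ok, H\'eger and Kiss proved that the tangents to a small $t$-semiarc of $\PG(2,q)$ at the points of a long secant lie in $t$ pencils. We give a short proof that uses nothing beyond linear independence, power sums over $\GF(q)$ and the pigeonhole principle. It yields $t$ pencils even in the range where the original argument yields $t+1$. We also shorten the deduction of their two characterization theorems from the known results on small blocking sets.
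\end{abstract}

\section{Introduction}
\label{sec:intro}

Arcs, semiovals and subplanes of a finite projective plane all have the same number of tangents at each of their points. A non-empty pointset $\st$ with exactly $t$ tangents at each of its points is a \emph{$t$-semiarc}. We always take $t\geq1$. The case $t=1$ is that of \emph{semiovals}, surveyed in \cite{survey}. Here a line is \emph{skew}, \emph{tangent} or a \emph{$k$-secant} to a pointset if it contains $0$, $1$ or $k$ of its points, respectively.

Suppose that $t<q$ and that $\ell$ is a $k$-secant of a $t$-semiarc $\st$ in $\PG(2,q)$, $k\geq2$. The lines through a point of $\st\setminus\ell$ show that $k\leq q+1-t$. The lines through a point of $\st\cap\ell$ show that $|\st|=k+q-t+\ep$ with $\ep\geq0$. For semiovals, the tangents at the points of $\ell$ were shown to be concurrent by Blokhuis \cite{seminuclear} when $\ep=0$, and by Kiss \cite{kiss} when $k$ is large and $\ep$ is small. Csajb\'ok, H\'eger and Kiss \cite[Lemma 3.4]{CHK} improved the latter result and extended it to $t>1$, with $t$ pencils in place of one. Their proof rests on the Sz\H{o}nyi--Weiner Lemma about greatest common divisors \cite{metsch} and on a theorem of Blokhuis, Brouwer and Sz\H{o}nyi about partial covers \cite{covering}. It works with several auxiliary line sets, chosen case by case.

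The purpose of this note is to prove all four parts of that result by one short argument, without either of these tools. We view the tangents along $\ell$ as the skew lines of the symmetric difference $\st\triangle\ell$, and we add the carriers of the pencils to this set one at a time. A single inequality is preserved at every step, and after $t$ steps it forces the set to meet every line. We never have to count lines that are common to two pencils, which is where the extra pencil in part 4 of \cite[Lemma 3.4]{CHK} comes from.

Section~\ref{sec:skew} contains the algebra. It gives a direct proof of a bound conjectured by Metsch and proved by Sz\H{o}nyi and Weiner \cite{metsch} with the resultant method. Csajb\'ok \cite{csajbok} had already applied this bound to semiarcs with a $(q+1-t)$-secant. In Section~\ref{sec:main} we prove the main theorem. These two sections depend on no quoted result. In Section~\ref{sec:blsets} we deduce the characterization theorems \cite[Theorems 4.6 and 4.7]{CHK}. Statements of \cite{CHK} are numbered as in its arXiv version, and none of them is used in our proofs.

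We write $(a:b:c)$ for points and $[x:y:z]$ for lines, and $q=p^h$ with $p$ prime. The number of skew lines of a pointset $\cB$ is denoted by $\delta(\cB)$. If $\delta(\cB)=0$, then $\cB$ is a \emph{blocking set}. It is \emph{minimal} if it contains no other blocking set, and \emph{small} if $|\cB|<3(q+1)/2$. A \emph{dual arc} is a set of lines no three of which are concurrent. The following two theorems are needed only in Section~\ref{sec:blsets}.

\begin{theorem}[\cite{szonyi}]
\label{modp}
A small minimal blocking set of $\PG(2,q)$ meets every line in $1 \pmod p$ points. In particular, it has no $2$-secant.
\end{theorem}

Put $c_2=c_3=2^{-1/3}$ and $c_p=1$ for $p>3$. For $h>1$ let
\[
\beta=\sqrt q\quad\text{if $h$ is even,}\qquad \beta=c_pq^{2/3}\quad\text{if $h$ is odd.}
\]

\begin{theorem}[\cite{blokhuis,BSS,bruen}]
\label{smallbs}
Let $\cM$ be a minimal blocking set of $\PG(2,q)$ other than a line.
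\begin{enumerate}
\item If $q=p$ is odd, then $|\cM|\geq3(p+1)/2$. In case of equality every point of $\cM$ lies on exactly $(p-1)/2$ tangents.
\item If $h>1$, then $|\cM|\geq q+1+\beta$. If $h$ is even and equality holds, then $\cM$ is a Baer subplane.
\end{enumerate}
\end{theorem}

\section{Pointsets with few skew lines}
\label{sec:skew}

The first lemma is the theorem of \cite{metsch}, stated in terms of skew lines. In the proof, the product of linear factors is the one used by Brouwer and Schrijver \cite{BS} for affine blocking sets, and the summation is that of the Chevalley--Warning theorem.

\begin{lemma}
\label{count}
Let $\cB$ be a non-empty pointset in $\PG(2,q)$. If a point $P$ lies on exactly $i$ skew lines of $\cB$, then
\[
\delta(\cB)\geq i\,(2q+1-|\cB|-i).
\]
\end{lemma}
\proof
Put $n=2q-|\cB|-i$. We have to find $i\cdot n$ skew lines not through $P$, so we may assume $i,n\geq1$. Choose coordinates with $P=(0:0:1)$ and $(1:0:0)\in\cB$. The skew lines through $P$ are then $[1:y_j:0]$, $j=1,\ldots,i$. Let
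\[
g(X,Y)=\prod_{(a:b:c)\in\cB}(aX+bY+c).
\]
For a non-zero polynomial $F$, write $F^*$ for its homogeneous part of highest degree. Since $P\notin\cB$, we have $g^*=\prod(aX+bY)$. Thus $X$ divides $g^*$, and for $y\in\GF(q)$ we have $g^*(1,y)\neq0$ exactly when $y\in\{y_1,\ldots,y_i\}$.

The skew lines not through $P$ are the lines $[x:y:1]$ with $(x,y)$ in the set $\Gamma=\{(x,y)\in\GF(q)^2\colon g(x,y)\neq0\}$. Hence it suffices to show that the $i\cdot n$ homogeneous polynomials
\[
F_{j,e}=X^e\prod_{s<j}(Y-y_sX),\qquad 1\leq j\leq i,\quad 0\leq e<n,
\]
are linearly independent as functions on $\Gamma$.

Suppose that a non-trivial linear combination $F$ of them vanishes on $\Gamma$. Among those of highest degree that occur in $F$, let $F_{j,e}$ be the one with the smallest $j$. Then $F^*(1,y_s)=0$ for $s<j$, and $F^*(1,y_j)\neq0$. The polynomial
\[
H=g\cdot F\cdot X^{n-1-e}\prod_{s>j}(Y-y_sX)
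\]
vanishes on all of $\GF(q)^2$ and has degree $|\cB|+n+i-2=2q-2$. Moreover $X$ divides $H^*$, and $H^*(1,y)\neq0$ for exactly one $y\in\GF(q)$, namely $y_j$.

A monomial of degree less than $2q-2$ has an exponent less than $q-1$, so its sum over $\GF(q)^2$ is zero. Therefore
\[
0=\sum_{x,y}H(x,y)=\sum_{x,y}H^*(x,y)=\sum_{x\neq0}\sum_{y}H^*(1,y/x)=-H^*(1,y_j),
\]
a contradiction.
\Qed

By Lemma~\ref{count}, when there are few skew lines in total, each point lies on either very few or very many of them. Adding points of the second kind to obtain a blocking set is an idea from the stability theorems of Sz\H{o}nyi and Weiner \cite{stability}. We need it in a form that can be iterated without loss. For positive integers $r$ and $m$, say that a non-empty pointset $\cB$ has \emph{property $(r,m)$} if
\[
|\cB|=2q+1-r-m\qquad\text{and}\qquad\delta(\cB)<rm.
\]

\begin{lemma}
\label{step}
Suppose that $\cB$ has property $(r,m)$. If $r=1$, then $\cB$ is a blocking set. If $r\geq2$ and $P$ lies on at least $r$ skew lines of $\cB$, then $\cB\cup\{P\}$ has property $(r-1,m)$.
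\end{lemma}
\proof
Let $P$ lie on exactly $i\geq r$ skew lines. By Lemma~\ref{count},
\[
rm>\delta(\cB)\geq i(r+m-i)=rm+(i-r)(m-i).
\]
So $i>m$, and $\delta(\cB\cup\{P\})=\delta(\cB)-i<(r-1)m$. For $r\geq 2$ this is the assertion. For $r=1$ it is impossible, so no point lies on a skew line.
\Qed

\section{Proof of the main theorem}
\label{sec:main}

\begin{theorem}
\label{main}
Let $2\leq k\leq q$ and $1\leq t\leq q-3$. Let $\so$ be a set of $k+q-t+\ep$ points in $\PG(2,q)$ with a $k$-secant $\ell$, such that every point of $\cK=\so\cap\ell$ lies on exactly $t$ tangents to $\so$. Let $A$ be the set of points of $\ell\setminus\so$ that lie on at most $t+1$ skew lines of $\so$. Let $\cL$ consist of the $kt$ tangents at the points of $\cK$ and the skew lines through the points of $A$.
\begin{enumerate}
\item If $\ep<\frac{k}{t+1}-1$ and $k>q-\frac qt+1$, then $\cL$ is contained in $t$ pencils with carriers outside $\ell\cup\so$. In particular, each point of $A$ lies on at most $t$ skew lines.
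\item If $t=1$ and $\ep<\frac{2k}{3}-2$, then $\cL$ is a dual arc or is contained in two pencils.
\end{enumerate}
\end{theorem}

The condition on $k$ in part 1 is automatic for $t=1$. Thus part 1 contains parts 1, 3 and 4 of \cite[Lemma 3.4]{CHK}. For $t\geq 2$, that lemma gives $t$ pencils if $\ep<\frac{k}{t+1}-\frac t2$, and $t+1$ pencils if $\ep<\frac{k}{t+1}-1$ and $t\leq\sqrt q$. Part 2 is part 2 of that lemma, with the skew lines now included for $k=q$ as well. The pigeonhole step along a tangent in the proof below is adapted from \cite{CHK}.

\medskip
\noindent{\bf Proof of part 1.}
The lines through a point of $\cK$ show that $\ep\geq0$. Put $m=k-\ep-1$. The bound on $\ep$ is equivalent to each of
\[
kt<(t+1)m\qquad\text{and}\qquad m>t(\ep+1),
\]
and the bound on $k$ is equivalent to $(k-1)t>(t-1)q$.

The set $\cB_0=\so\triangle\ell$ has $2q+1-(t+1)-m$ points. It meets $\ell$, so its skew lines are just the $kt$ tangents at the points of $\cK$. Hence $\cB_0$ has property $(t+1,m)$.

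Let $0\leq j<t$, and suppose that $\cB_j=\cB_0\cup\{P_1,\ldots,P_j\}$ has property $(t+1-j,m)$, where the added points are outside $\ell\cup\so$. An added point blocks at most one tangent at each point of $\cK$. So some tangent $\ell'$ is still skew to $\cB_j$, and so are at least
\[
(k-1)t-(k-1)j>(t-1-j)q
\]
tangents at the other $k-1$ points of $\cK$. Each of these passes through one of the $q$ points of $\ell'\setminus\ell$. One such point $P_{j+1}$ therefore lies on at least $t-j$ of them, and also on $\ell'$. By Lemma~\ref{step}, $\cB_{j+1}=\cB_j\cup\{P_{j+1}\}$ has property $(t-j,m)$.

After $t$ steps we reach a set $\cB_t$ with property $(1,m)$, which is a blocking set. So $P_1,\ldots,P_t$ block all the tangents at the points of $\cK$.

Now let $R\in A$. A line skew to $\cB_t\setminus\{R\}$ is either a skew line of $\so$ through $R$, or, when $k=q$, the line $\ell$. If $k<q$, there are at most $t+1\leq m$ such lines. If $k=q$, there are at most $t+2$, and again this is at most $m$: for $\ep=0$ we have $m=q-1\geq t+2$, and for $\ep\geq1$ we have $m>2t$. Thus $\cB_t\setminus\{R\}$ has property $(1,m+1)$ and is a blocking set. So $P_1,\ldots,P_t$ also block the skew lines of $\so$ through $R$.

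\medskip
\noindent{\bf Proof of part 2.}
Put $m=k+|A|-\ep-2$ and $\cB=(\so\triangle\ell)\setminus A$, so that $|\cB|=2q+1-3-m$. The skew lines of $\cB$ are the lines of $\cL$ and possibly $\ell$, and $\ell$ can occur only if $A\neq\emptyset$. Hence $\delta(\cB)\leq k+3|A|<3m$, and $\cB$ has property $(3,m)$.

If $\cL$ is not a dual arc, let $P_1$ be a point on three of its lines. Then $\cB\cup\{P_1\}$ has property $(2,m)$. If this set has at most one skew line, we are done. Otherwise let $P_2$ be the common point of two of its skew lines. Then $\cB\cup\{P_1,P_2\}$ has property $(1,m)$, so $P_1$ and $P_2$ block $\cL$.
\Qed

\begin{corollary}
Let $\st$ be a $t$-semiarc in $\PG(2,q)$, $t\leq q-3$, with a $k$-secant $\ell$, where $k>q-\frac qt+1$. If $|\st|<k\frac{t+2}{t+1}+q-t-1$, then the tangents at the points of $\st\cap\ell$ can be blocked by $t$ points not on $\ell$.
\end{corollary}

\begin{remark}
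The proof of part 1 also works if every point of $\cK$ lies on at most $t$ tangents, provided that the bound on $k$ is replaced by $\mu>(t-1)q+t$, where $\mu$ is the total number of these tangents. One only has to write $\mu-t$ for $(k-1)t$. The journal version of \cite{CHK} also has a result on non-uniform distributions of tangents; we do not claim that this remark contains it.
\end{remark}

\section{Small semiarcs and minimal blocking sets}
\label{sec:blsets}

As in \cite{CHK}, the characterizations come from a blocking set attached to the semiarc. We use the set $\cB_t$ constructed above. The next lemma takes the place of \cite[Lemmas 4.1 and 4.3]{CHK}. It needs no information on exponents of blocking sets and no separate treatment of $p=2$.

\begin{lemma}
\label{minimal}
Let $\so$ be a $t$-semiarc, and let $\ell$ be a longest secant of $\so$. Suppose that they satisfy the conditions of part 1 of Theorem~\ref{main}, and let $\cP$ be the set of the $t$ carriers. Put $b=|\so|-2k$. Then $\cB=(\so\triangle\ell)\cup\cP$ is a blocking set of size $q+1+b+t$, and every minimal blocking set $\cM\subseteq\cB$ has the following properties.
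\begin{enumerate}
\item $\cP\subseteq\cM$, and each point of $\cP$ lies on at least $k$ tangents to $\cM$.
\item If $\cM$ is small, then it misses at least $t$ points of $\ell\setminus\so$. Hence $|\cM|\leq q+1+b$.
\item If $\cM$ is a line, then $\ell$ and $\cM$ are $(q-t)$-secants of $\so$ that meet outside $\so$.
\end{enumerate}
\end{lemma}
\proof
The set $\cB$ is the blocking set $\cB_t$, and it has $(|\so|-k)+(q+1-k)+t$ points. The $t$ tangents at a point of $\cK$ are blocked by the $t$ points of $\cP$, so each of them contains exactly one. Hence each point of $\cP$ lies on $k$ of the tangents along $\ell$, and these lines contain no other point of $\cB$. This gives the first property.

Let $\cU=\so\setminus\ell$. The other $q+1-k$ lines through a point of $\cP$ cover $\cU$. Since $k>t+1$, we have $|\cU|\geq q-t>q+1-k$, so at most $q-k$ of these lines are tangents to $\so$. Thus at most $t(q-k)<q-t$ points of $\cU$ have a tangent that meets $\cP$. On the other hand, the lines through a point of $\cK$ show that $|\cM\setminus\ell|\geq q$, so $|\cM\cap\cU|\geq q-t$. Therefore some $Q\in\cM\cap\cU$ has no tangent that meets $\cP$.

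Each of the $t$ tangents to $\so$ at $Q$ then meets $\cB$ in exactly two points, $Q$ and a point of $\ell\setminus\so$. If $\cM$ is small, it has no $2$-secant by Theorem~\ref{modp}, so it misses these $t$ points of $\ell$.

Finally let $\cM$ be a line. It consists of $\cP$, one point of $\ell\setminus\so$ and $q-t$ points of $\cU$. The choice of $\ell$ gives $k\geq q-t$, and the second property gives $|\ell\setminus\so|\geq t+1$. So $k=q-t$.
\Qed

We need two further results, both of which are also used in \cite{CHK}. The first is due to Csajb\'ok, the second to Lov\'asz and Schrijver. A \emph{vertexless triangle} is the union of three non-concurrent lines without their three points of intersection.

\begin{theorem}[{\cite[Theorems 4 and 22]{csajbok}}]
\label{long}
Let $\st$ be a $t$-semiarc in $\PG(2,q)$, $t\leq q-2$.
\begin{enumerate}
\item If $t<(q-1)/2$, then no line contains more than $q-t$ points of $\st$.
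\item Suppose that $\st$ has two $(q-t)$-secants meeting outside $\st$. If $\gcd(q,t)=1$, then $\st$ lies in a vertexless triangle. If also $\gcd(q-1,t-1)=1$, then $\st$ is obtained from the symmetric difference of two lines by deleting $t$ points from each.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LS}]
\label{directions}
Let $p$ be an odd prime. A non-collinear set of $p$ points in $\AG(2,p)$ that determines at most $(p+3)/2$ directions is affinely equivalent to the graph of $x\mapsto x^{(p+1)/2}$.
\end{theorem}

We treat planes of prime order first. The next statement is \cite[Theorem 4.6]{CHK}.

\begin{theorem}
\label{prime}
Let $\st$ be a $t$-semiarc in $\PG(2,p)$ with a $k$-secant, and suppose that $|\st|<k\frac{t+2}{t+1}+p-t-1$.
\begin{enumerate}
\item Let $t=1$, $p\geq5$, $k\geq\frac{p-1}2$ and $|\st|<2k+\frac{p+1}2$. Then either $\st$ has two $(p-1)$-secants and lies in a vertexless triangle, or it is projectively equivalent to Blokhuis' semioval
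\[
\{(0:1:s),\ (s:0:1),\ (1:s:0)\colon -s\text{ is a non-square}\}.
\]
\item Let $t=2$, $p\geq7$, $k\geq\frac{p+3}2$ and $|\st|<2k+\frac{p-1}2$. Then $\st$ is obtained from the symmetric difference of two lines by deleting two points from each.
\item Let $3\leq t<\sqrt p$, $p\geq23$ and $k>p-\frac pt+1$. Then $\st$ has two $(p-t)$-secants and lies in a vertexless triangle.
\end{enumerate}
\end{theorem}
\proof
The hypotheses remain true when $k$ increases, so we may work with a longest secant $\ell$. The first bound on $|\st|$ says that $\ep<\frac k{t+1}-1$, and Lemma~\ref{minimal} applies in all three cases. We have $|\cB|\leq3(p+1)/2$. In the first two cases this follows from the second bound on $|\st|$. In the third case $k>2p/3$ and $\ep<k/4-1$, so $|\cB|=2p+1+\ep-k<3p/2$.

If $\cM$ is a line, then Lemma~\ref{minimal} and Theorem~\ref{long} give the assertions. Otherwise Theorem~\ref{smallbs} and the first property in Lemma~\ref{minimal} show that $\cM=\cB$ has $3(p+1)/2$ points and that $k\leq(p-1)/2$. So $t=1$, $k=(p-1)/2$ and $|\cB\setminus\ell|=p$.

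Take $\ell$ as the line at infinity. The set $\cB\setminus\ell$ blocks the $p$ affine lines through each point of $\cK$, so all the directions it determines are among the $(p+3)/2$ points of $\ell\setminus\st$. It is not collinear, as $\cB$ contains no line. The graph in Theorem~\ref{directions} lies on the lines $Y=\pm X$. Taking these as axes and scaling them, we may assume that
\[
\cB\setminus\ell=\{(0,0)\}\cup\{(s,0),\ (0,s)\colon -s\text{ is a non-square}\}.
\]
The directions not determined by this set are the $(p-1)/2$ points $(1:s:0)$ with $-s$ a non-square, so these form $\cK$. If the origin were in $\st$, it would lie on $(p-1)/2\geq2$ tangents. Hence $\cP=\{(0,0)\}$, and $\st$ is Blokhuis' semioval.
\Qed

The last theorem is \cite[Theorem 4.7]{CHK}. We omit two hypotheses made there: $k\geq q-\beta-t$ follows from the bound on the size, and $h\geq6$ for $p=2$ is not needed.

\begin{theorem}
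\label{nonprime}
Let $\st$ be a $t$-semiarc in $\PG(2,q)$, $h>1$, with a $k$-secant. Suppose that
\[
t<\begin{cases}
\frac{\sqrt5-1}{2}(\sqrt q-1)&\text{if $h$ is even,}\\
q^{1/3}-3/2&\text{if $h$ is odd and $p>3$,}\\
(2q)^{1/3}-2&\text{if $h$ is odd and $p\leq3$.}
\end{cases}
\]
\begin{enumerate}
\item If $|\st|<2k+\beta$, then $\st$ has two $(q-t)$-secants that meet outside $\st$.
\item If $h$ is even, $q>9$ and $|\st|=2k+\sqrt q$, then either the same holds, or $\st=(\cM\triangle\ell)\setminus(\cP\cup\cT)$. Here $\cM$ is a Baer subplane, $\ell$ is a $(\sqrt q+1)$-secant of $\cM$, and $\cP\subset\cM\setminus\ell$ and $\cT\subset\ell\setminus\cM$ have $t\leq\sqrt q-3$ points each.
\end{enumerate}
\end{theorem}
\proof
Again we may work with a longest secant $\ell$. Put $b=|\st|-2k\leq\beta$. We first check that
\begin{equation}
\label{num}
t(\beta+t+1)<q\qquad\text{and}\qquad(t+1)b+2t+1<q.
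\end{equation}

Let $h$ be even and put $\varphi=(\sqrt5-1)/2$. Then $q\geq9$, and
\[
t(\beta+t+1)<\varphi(\sqrt q-1)\cdot(1+\varphi)(\sqrt q+1)=q-1.
\]
For $q\geq16$ we have $t\leq\sqrt q-3$, so $(t+1)b+2t+1\leq q-5$. For $q=9$ we have $t=1$ and $b\leq2$, which also gives the second inequality.

Let $h$ be odd and put $w=q/\beta$. Either $\beta=w^2$ and $t<w-3/2$, or $\beta=w^2/2$ and $t<w-2$. In both cases
\[
q-t\beta>w^2>t(t+1)\qquad\text{and}\qquad q-(t+1)\beta>w^2/2\geq2w-2>2t+1.
\]
This proves \eqref{num}.

In particular $q>4t$, so $d=q-t-k$ is non-negative by Theorem~\ref{long}. Since $\ep=b-d\geq0$, we get from \eqref{num} that
\[
t(q+1-k)=t(d+t+1)<q,\qquad (t+1)(\ep+1)\leq(t+1)(b+1)-d<k.
\]
So Lemma~\ref{minimal} applies. By \eqref{num} we also have $2(b+t)<q$, so $\cB$ is small, and hence $|\cM|\leq q+1+b$. If $\cM$ is a line, we are done.

Otherwise Theorem~\ref{smallbs} gives $b=\beta$. So we are in part 2, and $\cM$ is a Baer subplane. It has $|\cB|-t$ points, so $\cM=\cB\setminus\cT$ for a set $\cT$ of $t$ points of $\ell\setminus\st$. This means that $\st=(\cM\triangle\ell)\setminus(\cP\cup\cT)$. A point of $\cP$ lies on exactly $q-\sqrt q$ tangents to $\cM$, so $k\leq q-\sqrt q$. Therefore $|\ell\cap\cM|=q+1-k-t>1$, and $\ell$ is a $(\sqrt q+1)$-secant of $\cM$.
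\Qed

\end{document}
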